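\documentclass[preprint,12pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\begin{frontmatter}

\title{Decycling cubic graphs to a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coherent decycling partition of a cubic graph divides its vertices into a set inducing a tree and a set spanning at most one edge. Nedela, Seifrtov\'a, and \v{S}koviera proved that every cyclically $4$-edge-connected cubic graph has such a partition, and conjectured that a $3$-connected cubic graph has one exactly when it is upper-embeddable. We prove this conjecture. In fact, the equivalence holds for all simple $2$-connected cubic graphs with at most five $2$-edge-cuts, and five is best possible. It follows that almost all cubic graphs have a coherent decycling partition, which confirms a second conjecture of the same authors. We then drop the assumption of upper-embeddability and show that every $3$-connected cubic graph of deficiency $\xi$ has a minimum decycling set whose removal leaves at most $\max\{1,(\xi+1)/4\}$ trees. Thus a single tree can be left whenever $\xi\le 6$. This may fail for $\xi=13$, and a linear dependence on $\xi$ is necessary.
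\end{abstract}

\end{frontmatter}

\section{Introduction}

A set $J$ of vertices of a graph $G$ is \emph{decycling} if $G-J$ is a forest, and the least size of such a set is the \emph{decycling number} $\phi(G)$. This paper deals with the question of when a minimum decycling set of a cubic graph can be chosen so that the remaining forest is a single tree.

Let $G$ be a connected cubic graph of order $n$. If a decycling set $J$ spans $e(J)$ edges and $G-J$ has $c(G-J)$ components, then counting the edges of $G-J$ gives
\begin{equation}\label{eq:count}
c(G-J)+e(J)=2|J|-n/2.
\end{equation}
In particular, $\phi(G)\ge\lceil (n+2)/4\rceil$. The exact value of $\phi(G)$ is governed by the maximum orientable genus $\gamma_M(G)$. Let $\beta(G)=n/2+1$ be the Betti number of $G$ and let $\xi(G)=\beta(G)-2\gamma_M(G)$ be its \emph{deficiency}. It follows from the work of Huang and Liu \cite{HL} that $2\phi(G)=\beta(G)+\xi(G)$. Hence every minimum decycling set satisfies
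\begin{equation}\label{eq:min}
c(G-J)+e(J)=\xi(G)+1,
\end{equation}
and $\phi(G)=\lceil (n+2)/4\rceil$ if and only if $\xi(G)\le1$. Graphs of deficiency at most $1$ are called \emph{upper-embeddable}.

Following \cite{NSS}, we call a partition $\{A,J\}$ of $V(G)$ a \emph{coherent decycling partition} if $A$ induces a tree and $e(J)\le 1$. By \eqref{eq:count}, this forces $|J|=\lceil (n+2)/4\rceil$, so only upper-embeddable graphs can have one. Such partitions have been used to construct Hamilton cycles and paths, for instance in cubic Cayley graphs \cite{GM}.

In 1975, Payan and Sakarovitch \cite{PS} showed that $\phi(G)=\lceil (n+2)/4\rceil$ whenever $G$ is cyclically $4$-edge-connected. For $n\equiv0\pmod4$ their theorem allows the remaining forest to have two components. Nedela, Seifrtov\'a, and \v{S}koviera showed that this can be avoided.

\begin{theorem}[Nedela, Seifrtov\'a, and \v{S}koviera \cite{NSS}]\label{thm:NSS}
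If a cubic graph is cyclically $4$-edge-connected, then it has a coherent decycling partition.
\end{theorem}

They extended this result to those $3$-connected cubic graphs whose decomposition along $3$-edge-cuts has at most one factor with an odd Betti number, and they conjectured that it holds for all $3$-connected upper-embeddable cubic graphs \cite[Conjecture~1.5]{NSS}. Our first result proves the conjecture under a weaker connectivity assumption.

\begin{theorem}\label{thm:main}
Let $G$ be a $3$-connected cubic graph or, more generally, a simple $2$-connected cubic graph with at most five $2$-edge-cuts. Then $G$ has a coherent decycling partition if and only if it is upper-embeddable.
\end{theorem}

An example from \cite{NSS} shows that five cannot be replaced with six. Unlike cyclic $4$-edge-connectivity, $3$-connectivity and upper-embeddability hold for almost all cubic graphs. We therefore also settle \cite[Problem~1.6 and Conjecture~8.4]{NSS}.

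\begin{corollary}\label{cor:random}
The probability that a uniformly random simple cubic graph on $n$ vertices has a coherent decycling partition tends to $1$ as the even number $n$ tends to infinity.
\end{corollary}

The question of leaving a single tree makes sense without upper-embeddability. Let $\tau(G)$ denote the least value of $c(G-J)$ over all minimum decycling sets $J$ of $G$. Equation~\eqref{eq:min} gives $\tau(G)\le\xi(G)+1$, and an upper-embeddable loopless cubic graph has a coherent decycling partition precisely when $\tau(G)=1$. Our second result applies to every $3$-connected cubic graph.

\begin{theorem}\label{thm:general}
If $G$ is a $3$-connected cubic graph, then
\[
\tau(G)\le\max\left\{1,\left\lfloor\frac{\xi(G)+1}{4}\right\rfloor\right\}.
\]
In particular, if $\xi(G)\le6$, then the complement of some minimum decycling set of $G$ induces a tree.
\end{theorem}

We do not claim that the constants in Theorem~\ref{thm:general} are optimal. However, we exhibit a $3$-connected cubic graph with $\xi=13$ and $\tau\ge2$, and infinitely many with $\tau\ge(\xi+1)/9$.

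The proof of Theorem~\ref{thm:NSS} in \cite{NSS} uses edge extensions of cyclically $4$-edge-connected graphs. We start instead from an extremal set in Nebesk\'y's formula for the deficiency \cite{Neb}. This set cuts the graph into pieces which can be decycled separately, and matroid partition allows us to combine the results. Both devices go back to Nebesk\'y's work, and the pieces resemble the factor-critical components of the Gallai--Edmonds decomposition. By \eqref{eq:min}, our task is to force edges into a minimum decycling set, and we find such edges between the pieces.

The paper is organised as follows. Section~\ref{sec:prelim} fixes notation and quotes the results we need. Section~\ref{sec:quot} translates the problem into one about weighted graphs. Theorems~\ref{thm:main} and~\ref{thm:general} are proved in Sections~\ref{sec:coherent} and~\ref{sec:general}, respectively. Section~\ref{sec:examples} contains the examples, and the last section describes what remains open.

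\section{Preliminaries}\label{sec:prelim}

Graphs are finite and may have loops and parallel edges unless they are called simple. For a set $S$ of vertices, $e(S)$ is the number of edges with both ends in $S$, and $d(S)$ is the number of edges \emph{leaving} $S$, that is, with exactly one end in $S$. The number of edges between disjoint sets $R$ and $S$ is $e(R,S)$. An edge \emph{meets} $S$ if it has at least one end in $S$. For a function $t$ on vertices we write $t(S)=\sum_{x\in S}t(x)$. Recall that $d$ is submodular, and that a connected bridgeless cubic graph has no loop and no cutvertex.

The Betti number of a graph $K$ is $\beta(K)=|E(K)|-|V(K)|+c(K)$. The deficiency of a connected graph $K$ is $\xi(K)=\beta(K)-2\gamma_M(K)$. It has the same parity as $\beta(K)$, and it is not affected by subdividing edges or attaching pendant paths.

Give each component of $K$ weight $1$ if its Betti number is even and weight $2$ if it is odd, and let $\omega(K)$ be the total weight. Put
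\[
\rho(K)=\max_{X\subseteq E(K)}\bigl(\omega(K-X)-|X|\bigr).
\]
Since $\omega(L)\equiv|V(L)|+|E(L)|\pmod2$ for every graph $L$, we have
\begin{equation}\label{eq:parity}
\rho(K)\equiv\omega(K)\equiv|V(K)|+|E(K)|\pmod 2.
\end{equation}

We use the following three classical theorems.

\begin{theorem}[Nebesk\'y \cite{Neb}]\label{thm:Neb}
Every connected graph $K$ satisfies $\rho(K)=\xi(K)+1$.
\end{theorem}

\begin{theorem}[Jungerman \cite{Jun}, Xuong \cite{Xuo}]\label{thm:JX}
A connected graph $K$ with $\xi(K)=0$ has a spanning tree $T$ such that $E(K)-E(T)$ can be partitioned into pairs of adjacent edges.
\end{theorem}

\begin{theorem}[Edmonds and Fulkerson \cite{EF}]\label{thm:EF}
Let $r_1,\dots,r_k$ be the rank functions of matroids on a finite set $E$. If $|Y|\le r_1(Y)+\dots+r_k(Y)$ for all $Y\subseteq E$, then $E$ can be partitioned into possibly empty sets $E_1,\dots,E_k$ with $E_i$ independent in the $i$-th matroid.
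\end{theorem}

As $\rho(K)\ge c(K)$, Theorem~\ref{thm:Neb} shows that $\rho(K)=1$ if and only if $K$ is connected and $\xi(K)=0$. We call a connected graph $K$ \emph{critical} if it has an edge and $\rho(K-a)=1$ for every edge $a$. A critical graph is bridgeless and its Betti number is odd.

\begin{lemma}\label{lm:basic}
Let $K$ be a connected loopless subcubic graph.
\begin{itemize}
\item[{\rm(i)}] We have $\phi(K)\ge\beta(K)/2$, with equality if $\xi(K)=0$.
\item[{\rm(ii)}] If $K$ is critical, then $\phi(K)=(\beta(K)+1)/2$, and every vertex of $K$ lies in a minimum decycling set.
\end{itemize}
\end{lemma}

\begin{proof}
Deleting a vertex of degree at most $3$ lowers the Betti number by at most $2$, which gives the inequality. If $\xi(K)=0$, choose a common vertex of each of the $\beta(K)/2$ pairs in Theorem~\ref{thm:JX}. These vertices form a decycling set, and (i) follows.

Let $K$ be critical, let $u$ be a vertex, and let $a$ be an edge at $u$. By (i), $K-a$ has a decycling set of size $(\beta(K)-1)/2$. Adding $u$ gives a decycling set of $K$ of size at most $(\beta(K)+1)/2$. Since $\beta(K)$ is odd, (i) shows that no decycling set of $K$ has fewer than $(\beta(K)+1)/2$ vertices.
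\end{proof}

\section{Decycling sets and weighted quotients}\label{sec:quot}

The aim of this section is to associate with a subcubic graph a weighted graph from which minimum decycling sets with prescribed edges can be read off. We begin with weighted graphs themselves.

In a \emph{weighted graph} $H$ each vertex $x$ has weight $w(x)\in\{1,2\}$. We refer to these vertices as \emph{nodes}. A node is \emph{thin} if its weight is $1$ and \emph{thick} otherwise. An edge is \emph{thick} if it joins two distinct thick nodes, and $m(H)$ is the number of thick edges. For $S\subseteq V(H)$ set
\[
f(S)=w(S)-e(S),
\]
and write $f(H)$ for $f(V(H))$. Any two sets of nodes satisfy
\begin{equation}\label{eq:sub}
f(R\cup S)+f(R\cap S)=f(R)+f(S)-e(R-S,S-R).
\end{equation}
We say that $H$ is \emph{sparse} if $f(S)\ge1$ for all nonempty $S$. A sparse weighted graph is \emph{reduced} if the only sets with $f(S)=1$ are single thin nodes. A reduced graph has no loop and no edge between two thin nodes.

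Let $H$ be sparse. For a set $M$ of edges, let $M(S)$ consist of those edges of $M$ that meet $S$. A set $M$ of thick edges is \emph{admissible} if
\[
|M(S)|\le f(S)-1\quad\text{for every nonempty }S\subseteq V(H).
\]
Let $\mu(H)$ be the largest size of an admissible set. Taking single nodes for $S$, we see that admissible sets are matchings. In a reduced graph each thick edge forms an admissible set on its own.

For an admissible set $M$, let $H\circ M$ arise from $H$ by deleting the edges of $M$ and making their ends thin. This replaces $f(S)$ with $f(S)-|M(S)|$, so $H\circ M$ is sparse. It also follows that
\begin{equation}\label{eq:step}
\mu(H)\ge1+\mu(H\circ\{a\})\quad\text{whenever $\{a\}$ is admissible.}
\end{equation}

If $f(S)\in\{1,2\}$, let $H/S$ arise by deleting the edges spanned by $S$ and identifying $S$ to one node of weight $f(S)$. The sets of nodes of $H/S$ correspond to the sets of nodes of $H$ which contain or avoid $S$, and this correspondence preserves both $f$ and $d$. In particular, $H/S$ is sparse and $f(H/S)=f(H)$.

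\begin{lemma}\label{lm:contract}
Let $S$ be a set of nodes of a sparse weighted graph $H$. Assume that either
\begin{itemize}
\item[{\rm(a)}] $f(S)=1$, or
\item[{\rm(b)}] $H$ is reduced, $f(S)=2$, and no edge leaving $S$ is incident with a thin node of $S$.
\end{itemize}
Then every admissible set of $H/S$ is admissible in $H$.
\end{lemma}

\begin{proof}
Let $M$ be admissible in $H/S$. In both cases its edges are thick in $H$. We only need to check the inequality for sets $R$ with $R\cap S\ne\emptyset$. If $f(R\cap S)\ge f(S)$, then \eqref{eq:sub} gives
\[
f(R)\ge f(R\cup S)\ge|M(R\cup S)|+1\ge|M(R)|+1.
\]
Otherwise we are in case (b) and $R\cap S$ is a single thin node. This node has no neighbour outside $S$ and is not incident with $M$. Hence $f(R)=f(R-S)+1\ge|M(R-S)|+1=|M(R)|+1$, even if $R-S$ is empty.
\end{proof}

By \eqref{eq:sub}, the maximal sets $S$ with $f(S)=1$ in a sparse graph $H$ are pairwise disjoint. Contracting all of them produces a reduced graph $H^*$ with $f(H^*)=f(H)$. The thick nodes of $H^*$ are exactly those nodes of $H$ which lie in no set with $f(S)=1$. By Lemma~\ref{lm:contract}, admissible sets of $H^*$ are admissible in $H$.

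Our source of thick edges is the following identity.

\begin{lemma}\label{lm:identity}
If a weighted graph $H$ has no loop and no edge between two thin nodes, then
\[
3f(H)=m(H)+\sum_{x\in V(H)}w(x)(3-\deg x).
\]
\end{lemma}

\begin{proof}
A thick edge contributes $4$ to $\sum_x w(x)\deg x$ and every other edge contributes $3$. This sum therefore equals $3|E(H)|+m(H)$.
\end{proof}

Now let $K$ be a connected loopless subcubic graph. Among the sets $X\subseteq E(K)$ with $\omega(K-X)-|X|=\rho(K)$, choose one that is maximal under inclusion, and call the components of $K-X$ \emph{pieces}. Shrink each piece $P$ to a node of weight $\omega(P)$. The result is a weighted graph $H$ with edge set $X$, possibly with loops. We call $H$ a \emph{quotient} of $K$ and $H^*$ a \emph{reduced quotient} of $K$. The nodes of either graph represent the parts of a partition of $V(K)$.

\begin{lemma}\label{lm:quotient}
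A quotient $H$ of $K$ is sparse and has $f(H)=\xi(K)+1$. Its thin nodes are single vertices of $K$ and its thick nodes are critical graphs.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:Neb} gives $f(H)=\rho(K)=\xi(K)+1$. Let $S$ be a nonempty set of nodes, and let $L$ be the subgraph of $K$ induced by the vertices of the corresponding pieces. Removing from $X$ the edges spanned by $S$ changes $\omega(K-X)-|X|$ by $\omega(L)-f(S)$. Thus $f(S)\ge\omega(L)\ge1$.

Let $a$ be an edge of a piece $P$. The maximality of $X$ implies that
\[
\omega(P-a-Y)-|Y|-1<\omega(P)\quad\text{for all }Y\subseteq E(P-a),
\]
so $\rho(P-a)\le\omega(P)$. By \eqref{eq:parity}, these two numbers have different parity. Consequently $\omega(P)=2$ and $\rho(P-a)=1$. Hence a piece with an edge is thick and critical, while a piece without edges is a single vertex and is thin.
\end{proof}

We can now prove the main result of this section. Its first part is the formula of Huang and Liu, stated for subcubic graphs.

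\begin{proposition}\label{prop:lift}
Let $H^*$ be a reduced quotient of a connected loopless subcubic graph $K$.
\begin{itemize}
\item[{\rm(i)}] $2\phi(K)=\beta(K)+\xi(K)$.
\item[{\rm(ii)}] If $M$ is admissible in $H^*$, then some minimum decycling set of $K$ contains both ends of every edge of $M$.
\item[{\rm(iii)}] If $Q$ is a thick node of $H^*$, then every minimum decycling set of $Q$ extends to a minimum decycling set of $K$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $H$ be the quotient from which $H^*$ arises, and let $\mathcal P$ be the set of its thick pieces. The quantity $|E(P)|-|V(P)|+\omega(P)$ equals $\beta(P)+1=2\phi(P)$ for a thick piece and $0$ for a thin one. Summing over all pieces gives
\[
2\sum_{P\in\mathcal P}\phi(P)=|E(K)|-|V(K)|+f(H)=\beta(K)+\xi(K).
\]
The pieces are disjoint, so $\phi(K)\ge\sum_{P\in\mathcal P}\phi(P)$. It is therefore enough to choose a minimum decycling set $J_P$ in each $P\in\mathcal P$ so that their union $J$ decycles $K$ and contains the prescribed vertices. Part (i) then follows by taking $M=\emptyset$ in (ii).

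For (ii), put $H_0=H\circ M$. Each piece incident with the matching $M$ contains one end of one edge of $M$, and by Lemma~\ref{lm:basic} we can choose $J_P$ to contain it. For (iii), let $J_Q$ be the given set, and obtain $H_0$ from $H$ by making $Q$ thin. In both cases $H_0$ is sparse; in the second case this is because $Q$ lies in no set $S$ of nodes of $H$ with $f(S)=1$. It remains to choose $J_P$ for the thick nodes of $H_0$.

On $E(H_0)$ consider the cycle matroid of $H_0$ and, for each thick node $P$ of $H_0$, the matroid whose nonempty independent sets are the single edges incident with $P$. Let $Y\subseteq E(H_0)$, and let $S_1,\dots,S_k$ be the node sets of the components of the subgraph formed by $Y$. With weights taken in $H_0$, the ranks of $Y$ in all these matroids add up to $\sum_i(w(S_i)-1)$. By sparsity this is at least $\sum_i e(S_i)\ge|Y|$. Theorem~\ref{thm:EF} thus partitions $E(H_0)$ into a forest $F$ and, for each thick node $P$ of $H_0$, at most one edge $a_P$ incident with $P$. Using Lemma~\ref{lm:basic}, choose $J_P$ to contain an end of $a_P$, or arbitrarily if there is no such edge.

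Every edge of $H$ that survives in $K-J$ now belongs to $F$. If a cycle of $K-J$ used some edges of $H$, they would form a closed trail in $F$, which is impossible. Nor can a cycle of $K-J$ lie within a piece. Hence $J$ is decycling.
\end{proof}

\section{Coherent partitions of upper-embeddable cubic graphs}\label{sec:coherent}

In this section we prove Theorem~\ref{thm:main}. Call an edge \emph{good} if some minimum decycling set contains both its ends. By \eqref{eq:min}, a connected loopless cubic graph of deficiency $1$ has a coherent decycling partition if and only if it has a good edge.

We first treat critical graphs. Here the useful quotient is that of the graph with one vertex deleted.

\begin{lemma}\label{lm:critical}
Every critical cubic graph has at least three good edges.
\end{lemma}

\begin{proof}
Let $G$ be a critical cubic graph, possibly with parallel edges. It is bridgeless and hence loopless. We use induction on its order.

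\medskip\noindent
Case 1. \textit{$G$ is $3$-edge-connected.}
Take any vertex $v$ and put $K=G-v$. Then $K$ is connected and $\beta(K)=\beta(G)-2$. By Lemma~\ref{lm:basic}(ii),
\[
\phi(K)=\phi(G)-1=(\beta(K)+1)/2.
\]
Thus adding $v$ to a minimum decycling set of $K$ gives one of $G$, and $\xi(K)=1$ by Proposition~\ref{prop:lift}(i).

Let $H$ be a reduced quotient of $K$, so that $f(H)=2$. For a node $x$, let $t(x)$ be the number of edges of $G$ from $v$ to the vertex set represented by $x$. Since $G$ is $3$-edge-connected, $\deg x+t(x)\ge3$. If exactly $k$ of the three edges at $v$ lead to thick nodes, then Lemma~\ref{lm:identity} gives
\[
6\le m(H)+\sum_x w(x)t(x)=m(H)+3+k.
\]
The $m(H)$ thick edges are good in $G$ by Proposition~\ref{prop:lift}(ii). The $k$ edges from $v$ to thick nodes are good by Lemma~\ref{lm:basic}(ii) and Proposition~\ref{prop:lift}(iii). Together they give at least three good edges.

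\medskip\noindent
Case 2. \textit{$G$ has a $2$-edge-cut $\{a,b\}$.}
Let $A_1$ and $A_2$ be the components of $G-\{a,b\}$. As $G$ is bridgeless, the ends of $a$ and $b$ in $A_i$ are distinct. Join them by a new edge $e_i$ to obtain a cubic graph $G_i$. The definition of $\rho$ yields
\[
\rho(A_1)+\rho(A_2)-1\le\rho(G-a)=1,
\]
so both $A_i$ have deficiency $0$ and an even Betti number.

We show that $G_1$ is critical. We already know that $\rho(G_1-e_1)=1$. Let $g\in E(A_1)$ and $Y\subseteq E(G_1-g)$. Put $Y'=(Y-\{e_1\})\cup\{a,b\}$ if $e_1\in Y$, and $Y'=Y$ otherwise. In passing from $G_1-g-Y$ to $G-g-Y'$, in the first case we gain the component $A_2$ of weight $1$, and in the second case the Betti number of one component grows by the even number $\beta(A_2)$. In both cases
\[
\omega(G_1-g-Y)-|Y|=\omega(G-g-Y')-|Y'|\le\rho(G-g)=1.
\]
Hence $G_1$ is critical, and by induction it has at least three good edges.

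The union of minimum decycling sets of $G_1$ and $A_2$ decycles $G$. By Lemma~\ref{lm:basic}, its size is
\[
(\beta(G_1)+1)/2+\beta(A_2)/2=(\beta(G)+1)/2=\phi(G).
\]
So each good edge of $G_1$ other than $e_1$ is good in $G$. Therefore $A_1$ contains at least two good edges of $G$, and by symmetry so does $A_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw in the introduction that upper-embeddability is necessary. If $\xi(G)=0$, then by \eqref{eq:min} every minimum decycling set gives a coherent partition. Assume that $\xi(G)=1$, and let $H$ be a reduced quotient of $G$, so that $f(H)=2$. We have to find a good edge.

Suppose first that some thick node $Q$ of $H$ has degree at most $2$. The piece $Q$ carries no loop in the unreduced quotient, since otherwise it would form a set with $f=1$. Hence $Q$ is an induced subgraph of $G$ left by at most two edges. Being critical, it has minimum degree at least $2$, so at most two of its vertices are $2$-valent and all others are $3$-valent. Since $G$ is simple, $Q$ is not a cycle. Thus $Q$ arises from a cubic graph $\bar Q$ by subdividing at most two edges. The graph $\bar Q$ is critical too, because subdivisions and pendant paths do not affect connectedness or deficiency. By Lemma~\ref{lm:critical}, some good edge of $\bar Q$ is not subdivided. A minimum decycling set of $\bar Q$ is also a minimum decycling set of $Q$, so this edge is good in $Q$. By Proposition~\ref{prop:lift}(iii), it is good in $G$.

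Now suppose that all thick nodes of $H$ have degree at least $3$. As $f(H)=2$, there are at least two nodes, and so each thin node has degree at least $2$. A node of degree $2$ determines a $2$-edge-cut of $G$, and two nodes determine the same cut only if $H$ has no other node. Hence at most five nodes have degree $2$, and Lemma~\ref{lm:identity} gives
\[
6=3f(H)\le m(H)+5.
\]
Thus $H$ has a thick edge. It forms an admissible set because $H$ is reduced, and it is good by Proposition~\ref{prop:lift}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
With probability tending to $1$, a random cubic graph of order $n$ is $3$-connected \cite{Wor} and has decycling number $\lceil(n+2)/4\rceil$ \cite{BWZ}. The latter property means that it is upper-embeddable, so Theorem~\ref{thm:main} applies.
\end{proof}

For the graphs covered by Theorem~\ref{thm:NSS}, the same method shows that the edge spanned by $J$ can be prescribed.

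\begin{proposition}\label{prop:prescribed}
Let $G$ be a cyclically $4$-edge-connected cubic graph of order $n\equiv0\pmod4$. For every edge $uv$ of $G$ there is a coherent decycling partition $\{A,J\}$ with $u,v\in J$.
\end{proposition}

\begin{proof}
Since $G$ is $3$-connected, $K=G-\{u,v\}$ is connected, and $\beta(K)=n/2-2$ is even. Let $H$ be a reduced quotient of $K$, and let $D(x)\ge3$ be the number of edges of $G$ leaving the vertex set represented by a node $x$. If $D(x)=3$, then the complement of this set has $k\ge2$ vertices and spans $(3k-3)/2$ edges, so $k\ge3$ and the complement contains a cycle. A thick node also contains a cycle, so every thick node has $D(x)\ge4$. As $\sum_xD(x)=2|E(H)|+4$, we obtain
\[
\xi(K)+1=f(H)=2+\sum_x\bigl(w(x)-D(x)/2\bigr)\le2.
\]
By parity $\xi(K)=0$, so $K$ has a decycling set of size $n/4-1$. Adding $u$ and $v$ gives a decycling set $J$ of $G$, and \eqref{eq:count} shows that $c(G-J)=e(J)=1$.
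\end{proof}

\section{Decycling 3-connected cubic graphs of arbitrary deficiency}\label{sec:general}

To prove Theorem~\ref{thm:general} we need a large admissible set, which we build one edge at a time. Deleting an edge may destroy $3$-edge-connectivity. We record the damage by placing tokens on thin nodes, each token standing for a missing edge-end. The main point is that, after the first step, the next edge can always be chosen so that only one new token is needed.

Let $H$ be a weighted graph with node set $V$. A function $t\colon V\to\{0,1,2,\dots\}$ is a \emph{token function} if it vanishes on thick nodes, $t(V)\ge2$, and
\[
h(S):=d(S)+t(S)\ge3\quad\text{for every nonempty }S\subsetneq V.
\]
A nonempty set $S\subsetneq V$ with $h(S)=3$ is \emph{tight}. Note that $h$ is submodular and $h(V)=t(V)$.

\begin{proposition}\label{prop:tokens}
Let $H$ be a sparse weighted graph with a token function $t$. Put $s=f(H)$ and $k=3s-t(V)$. If $k\ge1$, then
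\[
\mu(H)\ge\min\{s-1,\lfloor k/4\rfloor+1\}.
\]
\end{proposition}

\begin{proof}
Suppose that $H$ is a counterexample with $|V|+|E(H)|$ minimum. Clearly $s\ge2$. The graph $H$ is reduced: otherwise we could pass to the smaller graph $H^*$, adding up the tokens in each contracted set, without changing $s$ or $k$ and without increasing $\mu$. Since $H$ has a thin node and $s\ge2$, it has at least two nodes. Hence every node satisfies
\begin{equation}\label{eq:node}
w(x)(3-\deg x)\le t(x),
\end{equation}
and Lemma~\ref{lm:identity} gives $m(H)\ge k$. In particular, $\mu(H)\ge1$. It follows that $s\ge3$ and $k\ge4$.

\medskip\noindent
Claim 1. \emph{We have $k\ge5$.}

\medskip\noindent
Suppose that $k=4$. Then $\mu(H)=1$, so any two thick edges meet a common set $S$ with $f(S)=2$. Call a set a \emph{cluster} if it contains a thick node and is maximal subject to $f=2$. Distinct clusters $B$ and $B'$ have $f(B\cup B')\ge3$, so \eqref{eq:sub} gives
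\[
f(B\cap B')+e(B-B',B'-B)\le1.
\]
Thus every thick node lies in exactly one cluster, and two distinct clusters are joined by at most one thick edge. Regard the thick edges as the edges of a graph on the set of clusters. This graph has at least four edges, any two of them share a vertex, and only loops can be parallel. Hence all its edges share a vertex. In other words, all thick edges meet one cluster $B$.

Since $s\ge3$, we have $B\ne V$. The graph $H/B$ satisfies the hypothesis of Lemma~\ref{lm:identity}, and all its thick edges are incident with the new node. Together with \eqref{eq:node}, this yields
\[
3s\le d(B)+2(3-d(B))+t(V-B)=6-h(B)+t(V)\le3+t(V).
\]
So $k\le3$, a contradiction.

\medskip\noindent
Claim 2. \emph{Every tight set with at least two nodes spans a thick edge.}

\medskip\noindent
Suppose that such a set $S$ spans no thick edge. Let $d_i$ be the number of edges leaving $S$ whose end in $S$ has weight $i$, so that $t(S)+d_1+d_2=3$. As $H$ is reduced, $f(S)\ge2$. Applying Lemma~\ref{lm:identity} to $H[S]$ and using \eqref{eq:node}, we get
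\[
6\le3f(S)\le t(S)+d_1+2d_2=3+d_2\le6.
\]
Therefore $f(S)=2$ and $d_1=t(S)=0$. Now $t$ induces a token function on $H/S$ with the same $s$ and $k$, and $\mu(H/S)\le\mu(H)$ by Lemma~\ref{lm:contract}(b). This contradicts the minimality of $H$ and proves the claim.

\medskip\noindent
Claim 3. \emph{There is a path $zxy$, with $z$ thin and $x,y$ thick, such that every tight set containing $z$ and $x$ also contains $y$.}

\medskip\noindent
Let $\mathcal S$ consist of $V$ and of all tight sets which have at least two nodes and contain a thin node. Choose $S\in\mathcal S$ of minimum size. Every component of $H[S]$ contains a thin node. Indeed, if $S$ is tight, then $H[S]$ is connected, because $h(S)$ is the sum of the values of $h$ on the components. If $S=V$, then each component $C$ has $t(C)=h(C)\ge2$. Moreover, $S$ spans a thick edge, by Claim~2 or because $m(H)\ge k$. A shortest path in $H[S]$ from a thin node to an end of a thick edge of $H[S]$ must have length $1$. So $H[S]$ contains a path $zxy$ with $z$ thin and $x,y$ thick.

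Suppose that a tight set $R$ contains $z$ and $x$ but not $y$. Then $R\in\mathcal S$, so $S\ne V$ and $S$ is tight. The set $R\cap S$ contains $z$ and $x$ and is smaller than $S$, so it is not tight. By submodularity, $h(R\cup S)\le3+3-4=2$. This forces $R\cup S=V$ and $t(V)=2$.

Every tight set $T$ now satisfies
\[
3\le h(V-T)=d(T)+2-t(T)=5-2t(T),
\]
so $t(T)\le1$. Since $R\cup S=V$, it follows that $t(R)=1$. Hence $V-R$ is tight and $t(V-R)=1$. The set $V-R$ therefore contains a thin node as well as $y$, and belongs to $\mathcal S$. But $V-R\subseteq S-\{x\}$, contrary to the choice of $S$. This proves the claim.

\medskip
Take the path $zxy$ from Claim~3 and put $a=xy$. In the sparse graph $H\circ\{a\}$ the nodes $z$ and $x$ are thin and adjacent, so they form a set with $f=1$. Let $H'$ be obtained by contracting this set. Define $t'$ by giving $t(z)$ tokens to the new node and one token to $y$, which is now thin, and by keeping all other values of $t$.

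We check that $t'$ is a token function. A nonempty proper set of nodes of $H'$ corresponds to a set $R\subsetneq V$ containing both or neither of $z$ and $x$. If $y\in R$, then the new token compensates for the possible loss of $a$. If $x,y\notin R$, then nothing changes. If $x\in R$ and $y\notin R$, then $h(R)\ge4$ by Claim~3, and this value drops by $1$.

The parameters of $H'$ are $s'=s-1$ and $k'=k-4$, and $k'\ge1$ by Claim~1. By \eqref{eq:step}, Lemma~\ref{lm:contract}(a), and the minimality of $H$,
\[
\mu(H)\ge1+\mu(H')\ge1+\min\{s-2,\lfloor k/4\rfloor\}.
\]
So $H$ is not a counterexample, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $r=\xi(G)+1$. If $r\le2$, then $\tau(G)=1$ by Theorem~\ref{thm:main}. Let $r\ge3$, and let $H$ be a reduced quotient of $G$. As $f(H)=r$, the graph $H$ has at least two nodes, and it inherits $3$-edge-connectivity from $G$. By Lemma~\ref{lm:identity}, it has a thick edge $a$. Placing one token at each end of $a$ defines a token function on $H\circ\{a\}$ with $s=r-1$ and $k=3r-5$. Proposition~\ref{prop:tokens} and \eqref{eq:step} give
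\[
\mu(H)\ge1+\min\{r-2,\lfloor(3r-5)/4\rfloor+1\}=\min\{r-1,\lceil3r/4\rceil\}.
\]
By Proposition~\ref{prop:lift}(ii), some minimum decycling set $J$ of $G$ has $e(J)\ge\mu(H)$. Now \eqref{eq:min} shows that $c(G-J)\le r-\mu(H)\le\max\{1,\lfloor r/4\rfloor\}$.
\end{proof}

\section{Cubic graphs whose maximum induced forests are disconnected}\label{sec:examples}

This section shows the limits of our two theorems.

For Theorem~\ref{thm:main}, consider the graph $F_1$ of \cite{NSS}. It arises from $K_4$ by inflating each vertex to a triangle and inserting a diamond, that is, a copy of $K_4$ minus an edge, into each of the six original edges. It is simple and $2$-connected, and its only $2$-edge-cuts are the six around the diamonds. By \cite[Theorem~7.3]{NSS}, it is upper-embeddable and has no coherent decycling partition. Hence the number five in Theorem~\ref{thm:main} is best possible.

For Theorem~\ref{thm:general} we use path covers. Let $p(F)$ be the least number of disjoint paths covering the vertices of a graph $F$.

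\begin{lemma}\label{lm:truncation}
Let $F$ be a $3$-connected cubic graph of order $N$, and let $G$ arise from $F$ by inflating every vertex to a triangle. Then $G$ is $3$-connected, $\xi(G)=N/2-1$, and $\tau(G)\ge p(F)$.
\end{lemma}

\begin{proof}
Inflation preserves $3$-connectivity, and the $N$ disjoint triangles show that $\phi(G)\ge N$. The edges outside a spanning tree of $F$ form disjoint paths and cycles, so they can be oriented with all out-degrees at most $1$. From each triangle of $G$ delete the vertex incident with the outgoing edge, or any vertex if there is no such edge. What remains is a forest. Thus $\phi(G)=N$ and $\xi(G)=2N-(3N/2+1)=N/2-1$.

A minimum decycling set $J$ has exactly one vertex in each triangle. Hence $G-J$ has maximum degree at most $2$ and its components are paths. Contracting the surviving edge of each triangle turns them into $c(G-J)$ disjoint paths covering $F$.
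\end{proof}

We apply the lemma to graphs obtained by a known substitution of Petersen graphs; see Goedgebeur et al.\ \cite[Section~3]{GOVW}.

\begin{theorem}\label{thm:lower}
There is a $3$-connected cubic graph with $\xi=13$ and $\tau\ge2$. Moreover, for every $q\ge2$ there is a $3$-connected cubic graph with $\xi=9q-1$ and $\tau\ge q$.
\end{theorem}

\begin{proof}
Let $\Pi$ be the Petersen graph with one vertex deleted. In a $3$-connected cubic graph replace $j$ vertices with copies of $\Pi$, attaching the three edges at each replaced vertex to the three $2$-valent vertices of its copy. The resulting cubic graph $F$ is $3$-connected.

In any cover of $F$ by disjoint paths, each copy of $\Pi$ contains an end of a path. Otherwise, as only three edges leave the copy, the cover would intersect it in a single path through all its vertices joining two of its $2$-valent vertices. This would give a Hamilton cycle of the Petersen graph. Hence $p(F)\ge j/2$.

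Replacing three vertices of $K_4$ gives a graph of order $28$ with $p(F)\ge2$. Replacing all vertices of a graph of order $2q$ gives a graph of order $18q$ with $p(F)\ge q$. Both statements now follow from Lemma~\ref{lm:truncation}.
\end{proof}

\section{Concluding remarks}

\begin{remark}
By Theorems~\ref{thm:general} and~\ref{thm:lower}, the least deficiency of a $3$-connected cubic graph with $\tau\ge2$ lies between $7$ and $13$. A computer search reported in \cite{GOVW} shows that all $3$-connected cubic graphs with fewer than $28$ vertices have a Hamilton path. Lemma~\ref{lm:truncation} therefore cannot lower the value $13$, which suggests the following question.
\end{remark}

\begin{problem}
Does every $3$-connected cubic graph of deficiency at most $12$ have a minimum decycling set whose complement induces a tree?
\end{problem}

\begin{remark}
The best constant $\alpha$ in a bound $\tau(G)\le\alpha\,\xi(G)+O(1)$ for $3$-connected cubic graphs satisfies $1/9\le\alpha\le1/4$, and we have not determined it. By Lemma~\ref{lm:truncation}, such a bound implies $p(F)\le\alpha N/2+O(1)$ for every $3$-connected cubic graph $F$ of order $N$. Yu \cite{Yu} proved that $p(F)\le N/10$ for simple $2$-connected cubic graphs with $N\ge10$. Any value of $\alpha$ below $1/5$ would thus improve that bound for large $3$-connected graphs.
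\end{remark}

\end{document}
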